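\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathcal O}
\newcommand{\hF}{\mathcal F}
\newcommand{\hG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\bT}{\mathbf T}
\newcommand{\sX}{\mathscr X}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\ssum}{\mathrm{sum}}
\newcommand{\Fr}{\mathrm{Fr}}
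\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\red}{red}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Cup products of Heegner classes generate Rankin--Selberg Selmer modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\hF$ and $\hG$ be Hida families. Congruences between their Yoshida lift and stable Siegel cusp forms are governed by the Selmer group of a self-dual twist of their Rankin--Selberg convolution. We prove that the Pontryagin dual of this group is generated by cup products of the big Heegner classes of $\hF$ with those of $\hG$. This is an analogue, for Yoshida congruences, of the conjecture of McCallum and Sharifi on cup products of cyclotomic units. Our hypotheses concern only the tame characters and the residual representations. The same method applies to two elliptic curves over $\Q$ with arbitrary reduction at $p$. Under a condition on their Galois images, it shows that every locally trivial class in $H^2(\Z[1/S],T_pE_1\otimes T_pE_2)$ is the class of a one-cycle built from Heegner points.
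\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Ribet's method \cite{Ri} turns congruences between Eisenstein series and cusp forms into Selmer classes. In dual form, it maps an Iwasawa module onto a module defined by Hecke theory. This bounds the Iwasawa module from below, but it does not exhibit generators. McCallum and Sharifi \cite{MS} conjectured that generators are given by cup products of cyclotomic units. That conjecture is the starting point of Sharifi's conjectural description of the module itself \cite{Sh,FK}, which goes beyond its characteristic ideal.

For the Rankin--Selberg convolution of two Hida families, Yoshida lifts take the place of Eisenstein series. Building on \cite{AK,BDS}, Hsieh and Palvannan \cite{HP} carry out Ribet's method in this setting. They map the dual Selmer group onto a Hecke module for $\mathrm{GSp}_4$ and deduce that the congruence ideal divides the characteristic ideal. They then ask about the structure of the dual Selmer group, and they obtain pseudo-cyclicity from a conjecture of pseudo-nullity type. In the other direction, Beilinson--Flach elements give upper bounds in many cases \cite{KLZ}. We know of no earlier construction of generators.

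In this paper we construct explicit elements and prove that they generate. The construction is suggested by the Fourier expansion of a Yoshida lift. Its Bessel periods are products of two toric periods on a definite quaternion algebra, one for each form \cite{HN}. In the indefinite setting a toric period is replaced by a Heegner class. The product of two Heegner classes lies in a second cohomology group, and this group is dual to the Selmer group studied in \cite{HP}. Siegel modular forms serve only as a guide and do not enter the proofs.

\subsection{Hida families and their Selmer groups}\label{ss:setup}
Let $p\geq5$. Let $\hF$ and $\hG$ be primitive Hida families of tame levels $N_\hF$ and $N_\hG$, whose tame characters are powers of the Teichm\"uller character $\omega$. Let $\II_\hF$ and $\II_\hG$ be their coefficient rings. Let $R$ be any complete Noetherian local algebra over $\II_\hF\hat\otimes\II_\hG$ with finite residue field, and let $\m$ be its maximal ideal. The main example is the normalization $\II_{\hF,\hG}$ of the completed tensor product, as in \cite{HP}. Another is the coefficient ring of a pair of classical specializations.

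Let $\bT_1$ and $\bT_2$ be the base changes to $R$ of the critical twists of the Galois representations of $\hF$ and $\hG$ \cite[\S2.1]{Ho}. Under the hypotheses below they are free of rank two, and their determinant is the cyclotomic character $\varepsilon$. Each has a $G_{\Q_p}$-stable direct summand $\bT_i^+$ of rank one, with quotient $\bT_i^-$. A bar denotes reduction modulo the maximal ideal.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{description}[font=\normalfont\scshape]
\item[(Irr)] The representations $\overline\bT_1$ and $\overline\bT_2$ are absolutely irreducible.
\item[($p$-Dist)] For all $i,j\in\{1,2\}$, the characters $\overline\bT_i^+$ and $\overline\bT_j^-$ of $G_{\Q_p}$ are distinct.
\item[(Sep)] There is $\tau\in G_\Q$ with $\omega(\tau)=-1$, $\tr(\tau|\overline\bT_1)=0$ and $\tr(\tau|\overline\bT_2)\neq0$.
\end{description}
\end{hypothesis}

\begin{remark}
The first two conditions follow from the hypotheses of \cite{HP}. The third strengthens the condition $\overline\bT_1\not\cong\overline\bT_2$ imposed there. It holds whenever $\overline\bT_2$ stays absolutely irreducible on the kernel $H$ of $\overline\bT_1$. Indeed, the image of $H$ then spans $\mathrm{End}(\overline\bT_2)$, so one can take $\tau$ to be complex conjugation times a suitable element of $H$.
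\end{remark}

Let $S$ be a finite set of primes containing the divisors of $pN_\hF N_\hG$. Put
\[D=\Hom_R(\bT_2,\bT_1)\otimes_RR^\vee\cong\bT_1\otimes\bT_2(-1)\otimes R^\vee .\]
We define three subgroups of $H^1(G_S,D)$. Each is the kernel of the map to $H^1(\Q_p,D')$ for a quotient $D'$ of $D$:
\[
\begin{array}{c|ccc}
\text{group}&\Sel_\hF&\Sel_\hG&\Sel_\ssum\\ \hline
D'&\bT_1^-\otimes\bT_2(-1)\otimes R^\vee&\bT_1\otimes\bT_2^-(-1)\otimes R^\vee&\bT_1^-\otimes\bT_2^-(-1)\otimes R^\vee
\end{array}
\]
Let $\sX_\hF$, $\sX_\hG$ and $\sX_\ssum$ be their Pontryagin duals. These are finitely generated $R$-modules. The first two occur in the non-primitive two-variable main conjectures in which $\hF$, respectively $\hG$, is dominant. Both are quotients of $\sX_\ssum$, whose local condition at $p$ is the one used to study pseudo-cyclicity in \cite[\S5.4]{HP}. The duals of the primitive Selmer groups are further quotients.

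\subsection{Generation by Heegner symbols: Theorem \ref{thm:main}}\label{ss:main}
Fix an imaginary quadratic field $K$, with $\OO_K^\times=\{\pm1\}$, in which all primes of $S$ split. Fix an odd prime $\ell\notin S$ unramified in $K$. Let $\Psi$ be the set of finite order characters of the anticyclotomic $\Z_\ell$-extension of $K$. For $\psi\in\Psi$, let $\ff$ be its conductor, a power of $\ell$. Let $R_\psi$ be the unramified local extension of $R$ generated by its values. We write $K[m]$ for the ring class field of conductor $m$, and $K(m)$ for the maximal $p$-extension of $K$ in $K[m]$. We call $m$ \emph{admissible} if $m=\ff$, or if $m=\ff q$ for a prime $q\neq\ell$ inert in $K$.

Howard \cite{Ho} constructs big Heegner classes $\mathfrak z_{i,m}\in H^1(K[m],\bT_i)$. For admissible $m$, the character $\psi$ is trivial over $K[m]$, so we can form
\[\mathbf x_m=\cores_{K[m]/K(m)}\mathfrak z_{1,m}\in H^1(K(m),\bT_1(\psi)),\qquad
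\mathbf y_m=\cores_{K[m]/K(m)}\mathfrak z_{2,m}\in H^1(K(m),\bT_2(\psi^{-1})).\]
Two Selmer classes $x$ and $y$ with these coefficients have a cup product, which we corestrict to $\Q$ and view as an element
\[\{x,y\}\in\sX_\ssum\otimes_RR_\psi .\]
We define this element by an explicit formula in Section \ref{ss:symbols}. The elements $\{\sigma\mathbf x_m,\mathbf y_m\}$, for $m$ admissible and $\sigma\in\Gal(K(m)/K)$, are the \emph{Heegner symbols} attached to $\psi$.

\begin{Theorem}\label{thm:main}
Suppose that Hypothesis \ref{hyp} holds. For all but finitely many $\psi\in\Psi$, the Heegner symbols attached to $\psi$ generate the $R_\psi$-module $\sX_\ssum\otimes_RR_\psi$. Hence they also generate $\sX_\hF\otimes_RR_\psi$ and $\sX_\hG\otimes_RR_\psi$.
\end{Theorem}

The theorem is exact: no power of $p$ and no pseudo-null module is ignored. It assumes nothing about finiteness or cyclicity of Selmer groups.

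\begin{corollary}\label{cor:HP}
Let $R=\II_{\hF,\hG}$, assume Hypothesis \ref{hyp}, and let $\psi$ satisfy the conclusion of Theorem \ref{thm:main}. Extend scalars to $R_\psi$.
\begin{enumerate}[label=(\roman*)]
\item Some Heegner symbol is not a torsion element of $\sX_\ssum$.
\item Suppose that the hypotheses of the theorem in \cite[\S1.6]{HP} also hold. Choose $S$ as in \cite{HP}, and choose the two critical characters with the same tame part. Then the Heegner symbols generate the dual of the two-variable Selmer group of \cite{HP}, and any lifts of them generate the dual of the three-variable Selmer group.
\item In the situation of (ii), let $\mathfrak p$ be a height one prime of $R$ containing the congruence ideal of the Yoshida lift. Then some Heegner symbol is non-zero in $(\sX_\hF)_{\mathfrak p}$.
\end{enumerate}
\end{corollary}

\begin{remark}
We determine generators and not relations. A full analogue of Sharifi's conjecture would identify the Heegner symbols with Fourier coefficients of stable Siegel cusp forms modulo the Yoshida ideal. We do not prove this. Nor do we prove the main conjecture or the coprimality hypothesis of \cite{HP}.
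\end{remark}

\subsection{One-cycles on products of elliptic curves: Theorem \ref{thm:cycles}}
In weight two the symbols are classes of algebraic cycles, and ordinarity is not needed. In this subsection $p$ is any prime. Let $E_1$ and $E_2$ be elliptic curves over $\Q$. Let $S$ be a finite set containing $p$ and the primes of bad reduction, and choose $K$ and $\ell$ as above. Put $\cU=\mathrm{Spec}\,\Z[1/S]$ and $T=T_pE_1\otimes T_pE_2$.

Let $L$ be a number field and let $\cU_L$ be the normalization of $\cU$ in $L$. Points $P\in E_1(L)$ and $Q\in E_2(L)$ have Kummer classes on $\cU_L$. The trace of their cup product is a class
\[\{P,Q\}_L\in H^2(\cU,T).\]

\begin{Theorem}\label{thm:cycles}
Suppose that $E_1[p]$ and $E_2[p]$ are absolutely irreducible. Suppose also that some $\tau\in G_\Q$ satisfies
\[\varepsilon(\tau)=-1,\qquad\tr(\tau|T_pE_1)=0,\qquad\tr(\tau|T_pE_2)\in\Z_p^\times .\]
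Then every element of
\[\ker\Bigl(H^2(\cU,T)\longrightarrow\bigoplus_{v\in S\cup\{\infty\}}H^2(\Q_v,T)\Bigr)\]
is a $\Z_p$-linear combination of classes $\{P,Q\}_{K[m]}$, where $P$ and $Q$ are Galois conjugates of Heegner points of conductor $m$.
\end{Theorem}

The hypotheses hold if the image of $G_\Q$ contains $\SL_2(\Z_p)\times\SL_2(\Z_p)$. By Serre's open image theorem \cite{Se} and Faltings' isogeny theorem, this happens for almost all $p$ when the curves have no complex multiplication and are not geometrically isogenous.

Let $\mathcal Y\to\cU$ be the abelian scheme with generic fibre $E_1\times E_2$. The next statement is an arithmetic counterpart of the integral Tate conjecture for one-cycles on a threefold.

\begin{corollary}\label{cor:Tate}
Keep the hypotheses of Theorem \ref{thm:cycles}, and let $p$ be odd. Let $\xi\in H^4(\mathcal Y,\Z_p(2))$ be a class that vanishes on $\mathcal Y_{\Q_v}$ for all $v\in S$. Suppose that $\xi$ is torsion, or that the $p$-primary Tate--Shafarevich groups of $E_1$ and $E_2$ are finite. Then $\xi$ lies in the image of $\mathrm{CH}^2(\mathcal Y)\otimes\Z_p$.
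\end{corollary}

Zero-cycles on products of elliptic curves over number fields are studied in \cite{GK,GL,Ra,Wi}. The local--global conjecture of Colliot-Th\'el\`ene \cite{CT}, which motivates much of that work, concerns the image of global cycles in local cohomology. Theorem \ref{thm:cycles} concerns the classes that local cohomology cannot see.

\subsection{The method}
By Nakayama's lemma and duality, both theorems say that a non-split extension $0\to M_1\to W\to M_2\to0$ of Galois modules pairs non-trivially with some Heegner symbol. Suppose that all these pairings vanish. The symbols of conductor $\ff$ then force the Heegner class of $M_2$ to lift to a Selmer class of $W$. The symbols of conductor $\ff q$ force this lift to obey the reciprocity laws that Kolyvagin's classes impose on Selmer classes of $M_1$. A Chebotarev argument converts those laws into a splitting of $W$. This is Theorem \ref{thm:detect}, and it is the new step.

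The other ingredients come from earlier work. The derived classes are Kolyvagin's \cite{Ko}, and we compute their ramification in the manner of Nekov\'a\v r \cite{Ne1}. Descent with one auxiliary prime for a ring class character is due to Bertolini and Darmon \cite{BD}. The pairing is a form of the Cassels--Tate pairing of Flach \cite{Fl} and Morgan--Smith \cite{MoS}. The non-vanishing of Heegner classes modulo $p$ follows the method of Cornut and Vatsal \cite{Co,Va,CV}; see \cite[\S3]{Ho} and \cite{Bu} for related results. We include a proof of the version we need in the appendix.

\subsection*{Notations}
The group $G_S$ is the Galois group of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Frobenius elements are arithmetic. We write $Y^\vee$ for the Pontryagin dual and $Y^*=Y^\vee(1)$ for the Cartier dual. A twist by $\psi$ includes the necessary extension of scalars. Since $K$ ramifies at a prime outside $S$, the map $G_K\to G_S$ is surjective.

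\section{Heegner classes modulo powers of $p$}

\subsection{Modular modules}
Let $p$ be any prime. Let $A=\OO/p^n$, where $\OO$ is the ring of integers of a finite unramified extension of $\Q_p$, and let $k$ be its residue field. Let $N$ be divisible only by primes of $S$, and let $e\in\{0,1\}$. If $e=1$, we assume that $p\geq5$, $p\nmid N$ and $n=1$. Let $X$ be the modular curve of level $\Gamma_0(N)\cap\Gamma_1(p^e)$, and let $J$ be its Jacobian with the Albanese action of the Hecke operators. The case $e=0$ is used for elliptic curves and the case $e=1$ for Hida families.

\begin{definition}
A \emph{modular module} is a free $A$-module $M$ of rank two with an action of $G_S$, together with a Galois-equivariant surjection $\pi:T_pJ\otimes A\to M(\theta)$, subject to the following conditions.
\begin{enumerate}
\item The determinant of $M$ is $\varepsilon$, and $\overline M$ is absolutely irreducible.
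\item If $e=0$, then $\theta=1$. If $e=1$, then $\theta$ is a power of $\omega$, the operator $\langle d\rangle$ acts through $\pi$ as $\theta(d)^2$, and $U_p$ acts as a unit of $A$.
\end{enumerate}
\end{definition}

By the Eichler--Shimura relation, $T_q$ acts as $\theta(q)\tr(\Fr_q|M)$ for $q\notin S$. Since $\overline M$ is irreducible, there is a prime $q_0\notin S$ such that $t_0=T_{q_0}-q_0-1$ acts as a unit. For a field $L\supset\mu_{p^e}$ and a point $P\in X(L)$, the divisor $t_0P$ has degree zero. We put
\[\delta(P)=t_0^{-1}\pi(\text{Kummer class of }t_0P)\in H^1(L,M).\]
This map is Hecke equivariant, and $\gamma\delta(P)=\theta(\gamma)^{-1}\delta(\gamma P)$ for $\gamma\in G_\Q$.

\subsection{Heegner classes}
Let $\OO_c$ be the order of conductor $c$ in $K$. Fix an ideal $\mathfrak N$ with $\OO_K/\mathfrak N\cong\Z/N$. For admissible $m$, put $H_m=K[mp^e](\mu_{p^e})$. This is an abelian extension of $K$, of degree prime to $p$ over $K(m)$. Let $P_m\in X(H_m)$ be the point given by $\mathbb C/\OO_{mp^e}$ and its $\mathfrak N$-torsion, together with a generator of $\OO_m/\OO_{mp}$ if $e=1$. In that case we take the point $h_{m,1}$ of \cite[\S2.2]{Ho}.

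If $q\neq\ell$ is inert in $K$, then $q$ splits completely in $H_\ff/K$ provided $q\equiv-1\pmod{p^e}$. The extension $H_{\ff q}/H_\ff$ is cyclic of degree $q+1$ and totally ramified above $q$. We have
\begin{equation}\label{eq:ES}
\mathrm{Tr}_{H_{\ff q}/H_\ff}P_{\ff q}=T_qP_\ff,\qquad P_{\ff q}\equiv\Fr_q(P_\ff)\ \text{ modulo every place above }q.
\end{equation}
See \cite[Proposition 3.7]{Gro} and \cite[\S2.3]{Ho}. The congruence holds because the Frobenius map is the only isogeny of degree $q$ out of a supersingular curve. Define
\[x_m=\cores_{H_m/K(m)}\delta(P_m)\in H^1(K(m),M(\psi)),\qquad x=\cores_{K(\ff)/K}x_\ff\in H^1(K,M(\psi)).\]

\begin{proposition}\label{prop:nonzero}
For all but finitely many $\psi\in\Psi$, the image of $x$ in $H^1(K,\overline M(\psi))$ is non-zero.
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Derived classes}

\begin{proposition}\label{prop:kappa}
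Let $q\neq\ell$ be inert in $K$, and let $F\in G_\Q$ be a Frobenius element at a place above $q$. Suppose that $q+1=\tr(F|M)=0$ in $A$. Then there is a class $\kappa\in H^1(K,M(\psi))$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The restriction of $\kappa$ to $K(\ff q)$ lies in $A[\Gal(K(\ff q)/K)]\,x_{\ff q}$.
\item We have $\kappa(\sigma)=\pm F\,x(F^2)$ for an element $\sigma$ of the inertia group at this place that generates $\Gal(H_{\ff q}/H_\ff)$.
\end{enumerate}
\end{proposition}

In (ii), $F$ acts on the underlying module $M$. The values of the cocycles are well defined because $G_{K_q}$ acts trivially on $M(\psi)$.

\begin{proof}
Put $\Gamma=\Gal(H_{\ff q}/H_\ff)=\langle\sigma\rangle$ and $d=q+1$. The element $F^2$ is trivial on $H_{\ff q}$. Since $\langle q\rangle=1$, we have $F^2-T_qF+q=0$ on $T_pJ$, and therefore
\begin{equation}\label{eq:identity}
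T_q-dF=(F^2-1)(F-T_q).
\end{equation}
The operator $F^2-1$ is injective on $T_pJ$ by the Weil bounds. The map $\pi$ kills the images of $d$ and $T_q$.

Let $z$ be a cocycle on $G_{H_\ff}$, with values in $T_pJ$, representing the Kummer class of $t_0P_\ff$. By Shapiro's lemma, the Kummer class of $t_0P_{\ff q}$ is represented by a cocycle $Z=\sum_{i\bmod d}Z_i\sigma^i$ on $G_{H_\ff}$ with values in $T_pJ\otimes\Z[\Gamma]$. Corestriction corresponds to augmentation. By \eqref{eq:ES}, we can change $Z$ by a coboundary so that $\sum_iZ_i=T_qz$. As $\pi$ kills this sum,
\[\kappa_0=t_0^{-1}\pi\Bigl(\sum_iiZ_i\Bigr)\]
is a cocycle with values in $M$. Its restriction to $H_{\ff q}$ is an integral combination of conjugates of $\delta(P_{\ff q})$.

The Kummer class of $t_0P_{\ff q}$ is unramified above $q$. By the congruence in \eqref{eq:ES}, it is represented at our place by the unramified cocycle with value $Fz(F^2)$ at $F^2$. So on the decomposition group $Z$ is the sum of two cocycles. One is unramified, with value $Fz(F^2)\sum_i\sigma^i$ at $F^2$. The other is the coboundary of some element $b$. Let $b_0\in T_pJ$ be the augmentation of $b$. Evaluating at $\sigma$ gives $\kappa_0(\sigma)=t_0^{-1}\pi(b_0)$. Evaluating the augmentation at $F^2$ gives
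\[T_qz(F^2)=dFz(F^2)+(F^2-1)b_0 .\]
By \eqref{eq:identity}, $b_0=(F-T_q)z(F^2)$. Hence $\kappa_0(\sigma)=\theta(q)F\,\delta(P_\ff)(F^2)$, where $\theta(q)=\pm1$.

The congruence in \eqref{eq:ES} holds at every place above $q$, so the same computation applies to every $G_K$-conjugate of the pair $(Z,z)$. It follows that $\kappa=\cores_{H_\ff/K}\kappa_0\in H^1(K,M(\psi))$ satisfies (ii). Its restriction to $H_{\ff q}$ lies in $A[\Gal(H_{\ff q}/K)]\delta(P_{\ff q})$. Corestricting to $K(\ff q)$ gives (i), because $[H_{\ff q}:K(\ff q)]$ is prime to $p$.
\end{proof}

\section{Extensions and the Cassels--Tate pairing}

Fix two modular modules $M_1$ and $M_2$. Throughout this section, $L$ is $K$ or one of the fields $K(m)$ with $m$ admissible. The letters $Y$, $Y_1$, $Y_2$ and $W$ denote finite $G_S$-modules, over $A$ or over $R$, whose Jordan--H\"older factors are among $\overline M_1$ and $\overline M_2$. This class of modules is stable under Cartier duality.

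\subsection{Generic characters}
Let $h_0$ be the order of the image of $G_\Q$ in $\mathrm{Aut}(\overline M_1\oplus\overline M_2)$. We call $\psi\in\Psi$ \emph{generic} if it is ramified above $\ell$ and $\psi(\Fr_v)^{6h_0}\neq1$ for every place $v$ of $K$ above $S$.

All but finitely many $\psi$ are generic. Indeed, such a place $v$ is split over $\Q$. If $\alpha$ generates a power of $v$, then $\alpha/\bar\alpha$ is not a root of unity. So $\Fr_v$ has infinite order in the anticyclotomic $\Z_\ell$-extension.

\begin{lemma}\label{lem:generic}
Let $\psi$ be generic and let $\chi=\psi^{\pm1}$.
\begin{enumerate}[label=(\alph*)]
\item Let $w$ be a place of $L$ above $S\cup\{\ell\}$. Some $\gamma\in G_{L_w}$ acts trivially on $Y$ and $Y^*$ and has $\psi(\gamma)\neq1$. For every $G_{L_w}$-subquotient $Y'$ of $Y$, the group $H^i(L_w,Y'(\chi))$ vanishes for $i=0,2$, and also for $i=1$ if $w\nmid p$.
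\item Let $L'$ be the extension of $L$ cut out by $Y$ and $\psi$. For every subquotient $Y'$ of $Y$, restriction from $L$ to $L'$ is injective on $H^1(L,Y'(\chi))$.
\item A class in $H^2(L,Y(\chi))$ that is trivial at all places is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Above $S$, take for $\gamma$ the $h_0p^j$-th power of a Frobenius element, with $j$ large. Above $\ell$, take the $p^j$-th power of a suitable inertia element. Since $\psi$ has order prime to $p$, the element $\psi(\gamma)-1$ is a unit. Part (a) now follows from local duality and the local Euler characteristic formula.

The element $\gamma$ is central in $\Gal(L'/L)$ and acts on $Y'(\chi)$ by the scalar $\chi(\gamma)$. So $H^1(L'/L,Y'(\chi))=0$, which proves (b). By (b) and the Chebotarev density theorem, a class in $H^1(L,Y^*(\chi^{-1}))$ that is trivial at all places is zero. Poitou--Tate duality then gives (c).
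\end{proof}

From now on $\psi$ is generic.

\subsection{The pairing attached to an extension}\label{ss:pairing}
Consider an exact sequence
\[0\longrightarrow Y_1\longrightarrow W\longrightarrow Y_2\longrightarrow0\]
with one of the following two structures at $p$.
\begin{description}[font=\normalfont\scshape]
\item[(Ord)] We are given an exact sequence $0\to Y_1^+\to W^+\to Y_2^+\to0$ of $G_{\Q_p}$-submodules. For $w\mid p$ and $Y\in\{Y_1,W,Y_2\}$, we let $H^1_f(L_w,Y(\chi))$ be the image of $H^1(L_w,Y^+(\chi))$.
\item[(Kum)] We have $Y_i=E_i[p^n]\otimes A$, and we are given a splitting $W\cong Y_1\oplus Y_2$ over $\Q_p$. For $w\mid p$, a class lies in $H^1_f(L_w,Y_i(\chi))$ if its restriction to the extension cut out by $\psi$ is in the $A$-span of the Kummer classes of points. For $W$ we take the direct sum.
\end{description}
For $w\nmid p$, we let $H^1_f$ be the group of unramified classes. We give $Y_1^*(\psi)$ the local conditions orthogonal to those of $Y_1(\psi^{-1})$. We write $\Sel(L,\cdot)$ for the resulting Selmer groups. At every place $w$:
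\begin{equation}\label{eq:local}
\begin{gathered}
H^1_f(L_w,W(\psi^{-1}))\to H^1_f(L_w,Y_2(\psi^{-1}))\text{ is surjective, and}\\
\text{the inverse image of }H^1_f(L_w,W(\psi^{-1}))\text{ in }H^1(L_w,Y_1(\psi^{-1}))\text{ is }H^1_f(L_w,Y_1(\psi^{-1})).
\end{gathered}
\end{equation}
This is clear for unramified modules and for \textsc{(Kum)}. The remaining cases follow from Lemma \ref{lem:generic}(a).

Let $x\in\Sel(L,Y_1^*(\psi))$ and $y\in\Sel(L,Y_2(\psi^{-1}))$. By \eqref{eq:local}, the class $y$ lifts to $W(\psi^{-1})$ at every place. By Lemma \ref{lem:generic}(c), it has a global lift $\tilde y\in H^1(L,W(\psi^{-1}))$. Choose classes $\eta_w\in H^1(L_w,Y_1(\psi^{-1}))$, almost all zero, such that $\tilde y_w-\eta_w\in H^1_f(L_w,W(\psi^{-1}))$. Define
\begin{equation}\label{eq:pairing}
[x,y]_W=\sum_w\inv_w(x_w\cup\eta_w)\in\Q_p/\Z_p .
\end{equation}
By \eqref{eq:local}, $\eta_w$ is unique modulo $H^1_f$. By global reciprocity, the sum does not depend on $\tilde y$. The Poitou--Tate sequence
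\[H^1(L,Y_1(\psi^{-1}))\longrightarrow\bigoplus_w\frac{H^1(L_w,Y_1(\psi^{-1}))}{H^1_f(L_w,Y_1(\psi^{-1}))}\longrightarrow\Sel(L,Y_1^*(\psi))^\vee\]
is exact, which gives the following lemma.

\begin{lemma}\label{lem:lift}
If $[x,y]_W=0$ for all $x\in\Sel(L,Y_1^*(\psi))$, then $y$ lifts to $\Sel(L,W(\psi^{-1}))$.\qed
\end{lemma}

Suppose that $x=\res\kappa$ for a class $\kappa$ over $K$. The local projection formula gives
\begin{equation}\label{eq:projection}
[\res\kappa,y]_W=\sum_v\inv_v(\kappa_v\cup\eta_v),\qquad\eta_v=\sum_{w\mid v}\cores_{L_w/K_v}\eta_w,
\end{equation}
where $v$ runs over the places of $K$.

\subsection{Symbols in the dual Selmer group}\label{ss:symbols}
We return to the setting of Section \ref{ss:setup} and replace $R$ by $R_\psi$. The modules $\overline\bT_i$ are modular, as we recall in Section \ref{ss:proof1}. The quotient of $D$ that defines $\Sel_\ssum$ is $D'=\Hom(\bT_2^+,\bT_1^-)\otimes R^\vee$. By \textsc{($p$-Dist)}, $H^0(\Q_p,D')=0$.

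A class in $\Sel_\ssum$ can be represented by a cocycle $c$ whose restriction to $G_{\Q_p}$ maps to zero in $D'$. Choose an open ideal $\fa$ that kills the values of $c$. Then $c$ defines an extension $W_c$ of $Y_2=\bT_2/\fa$ by $Y_1=\bT_1\otimes R^\vee[\fa]$, with underlying module $Y_1\oplus Y_2$. The submodule $W_c^+=Y_1^+\oplus Y_2^+$ is stable under $G_{\Q_p}$, so $W_c$ is of type \textsc{(Ord)}. Two choices of $c$ differ by the coboundary of an element that maps to zero in $D'$. They therefore give isomorphic pairs $(W_c,W_c^+)$ for $\fa$ small enough.

The determinant identifies $Y_1^*$ with $\bT_1/\fa$, and the annihilator of $Y_1^+$ with $\bT_1^+/\fa$. Let $x\in H^1(L,\bT_1(\psi))$ and $y\in H^1(L,\bT_2(\psi^{-1}))$ be unramified away from $p$, and suppose that above $p$ they come from $\bT_1^+$ and $\bT_2^+$. We define
\[\{x,y\}(c)=[x\bmod\fa,\ y\bmod\fa]_{W_c}.\]
On cochains, a lift of $y$ is a pair $(\eta,y)$ with $d\eta=-c\cup y$. This equation is linear in $(c,\eta)$, and so are the local conditions. It follows that $\{x,y\}(c)$ is independent of $\fa$ and additive in $c$, and that scalars from $R$ can be moved between $x$, $y$ and $c$. Thus $\{x,y\}$ is an element of $\sX_\ssum$, and it is $R$-bilinear in $x$ and $y$.

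Up to sign, \eqref{eq:pairing} is the usual expression for the product $x\cup c\cup y$ in the cohomology of Selmer complexes \cite{Ne2}. This is why we call $\{x,y\}$ a cup product. Only the explicit formula is used below.

\section{Heegner classes detect extensions}

In this section $A$ contains the values of $\psi$. We identify $M_1^*$ with $M_1$ by the determinant and the trace $A\to\Z/p^n$. Local pairings are then traces of $A$-valued pairings. If one of them vanishes on all $A$-multiples of a class, so does its $A$-valued refinement.

Let $x_m$ and $x$ be the Heegner classes of $M_1(\psi)$. Let $y_m$ and $y$ be those of $M_2(\psi^{-1})$. Let
\[0\longrightarrow M_1\longrightarrow W\longrightarrow M_2\longrightarrow0\]
be an extension of $A[G_S]$-modules. We assume that it is of type \textsc{(Kum)}, or of type \textsc{(Ord)} with $M_1^+$ and $M_2^+$ free of rank one. In both cases the local conditions defined directly on $M_1(\psi)$ and $M_1(\psi^{-1})$ are exact annihilators of each other.

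\begin{theorem}\label{thm:detect}
Suppose that the following conditions hold.
\begin{enumerate}
\item There is $\tau\in G_\Q$ with $\varepsilon(\tau)=-1$ and $\tr(\tau|M_1)=0$ in $A$, and with $\tr(\tau|M_2)\in A^\times$.
\item The character $\psi$ is generic, and $x$ and $y$ are non-zero modulo $p$ in the sense of Proposition \ref{prop:nonzero}.
\item For all admissible $m$, the classes $x_m$ and $y_m$ lie in their Selmer groups, and $[\alpha x_m,y_m]_W=0$ for all $\alpha\in A[\Gal(K(m)/K)]$.
\end{enumerate}
Then the extension $W$ splits.
\end{theorem}

Since $G_K\to G_S$ is surjective, we may assume that $\tau$ is non-trivial on $K$. Call $q\neq\ell$ a \emph{separating prime} if it is inert in $K$ and its Frobenius elements satisfy the conditions in (1). Let $F$ be such a Frobenius element. Then $F^2-1$ is zero on $M_1$. On $M_2$ it equals $\tr(F|M_2)F$, which is invertible. So there is a unique projection $\pr_F:W\to M_1$ that commutes with $F^2$.

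The field $L=K(\ff q)$ has residue field $\FF_{q^2}$ at each place $w\mid q$. Hence $M_2(\psi^{-1})$ has no cohomology over $K_q$ or over $L_w$. We use $\pr_F$ to identify the cohomology of $W(\psi^{-1})$ over these fields with that of $M_1(\psi^{-1})$.

We shall consider the following condition on a class $s\in\Sel(K,W(\psi^{-1}))$:
\begin{equation}\label{eq:star}\tag{$*$}
\det\bigl(F\,x(F^2),\ \pr_Fs(F^2)\bigr)=0\quad\text{for every Frobenius element $F$ at every separating prime.}
\end{equation}
Let $\kappa$ be the class of Proposition \ref{prop:kappa} for $M_1$ and $F$. Since $s$ is unramified at $q$, the $A$-valued local pairing of $\kappa$ and $s$ at $q$ is a unit times $\det(\kappa(\sigma),\pr_Fs(F^2))$. So \eqref{eq:star} says that all these local pairings vanish.

\begin{lemma}\label{lem:kappalocal}
We have $\kappa_v\in H^1_f(K_v,M_1(\psi))$ for every place $v\neq q$.
\end{lemma}

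\begin{proof}
The restriction of $\kappa$ to $K(\ff q)$ is a Selmer class, by Proposition \ref{prop:kappa}(i). This extension is unramified outside $\ell q$, and there is no local cohomology above $\ell$. So only the places $v\mid p$ need an argument.

In case \textsc{(Ord)}, restriction to $K(\ff q)$ is injective on $H^1(K_v,(M_1/M_1^+)(\psi))$ by Lemma \ref{lem:generic}(a). This gives the claim.

In case \textsc{(Kum)}, let $K'/K_v$ be the unramified extension cut out by $\psi$. The image of $\kappa_v$ in $H^1(K',E_1)\otimes\OO$ dies in an unramified extension. By \cite[Proposition I.3.8]{Mi}, it lies in $H^1(K'^{\mathrm{ur}}/K',\pi_0)\otimes\OO$, where $\pi_0$ is the component group of the N\'eron model. The element $\Fr_v^6$ acts trivially on $\pi_0$, and hence on this group. It acts on our class by $\psi(\Fr_v)^{-6}\neq1$. So the class is zero.
\end{proof}

Let $G_0$ be the subgroup of $G_K$ that acts trivially on $W$ and is killed by $\psi$. It is normal in $G_\Q$. For a cocycle $s$ on $G_K$ with values in $W(\psi^{\pm1})$, put $s'(g)=\tau^{-1}s(\tau g\tau^{-1})$. This is a cocycle with values in $W(\psi^{\mp1})$. The operation $s\mapsto s'$ exchanges $\Sel(K,M_1(\psi))$ and $\Sel(K,M_1(\psi^{-1}))$.

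\begin{lemma}\label{lem:cheb}
Let $s\in\Sel(K,W(\psi^{-1}))$ satisfy \eqref{eq:star}. Let $B_s\subset M_1\oplus W$ be the $A$-span of the vectors $(x'(h),s(h))$, for $h\in G_0$. Then $B_s$ is stable under $G_\Q$, it surjects onto the first factor, and $B_s\cap(0\oplus M_1)=0$.
\end{lemma}

\begin{proof}
On $G_0$, the map $(x',s)$ is a $G_K$-equivariant homomorphism to $(M_1\oplus W)(\psi^{-1})$. As $\psi$ takes scalar values, $B_s$ is stable under the untwisted action of $G_K$, and hence under $G_\Q$. By Lemma \ref{lem:generic}(b), the reduction of $x'$ is non-zero on $G_0$. Since $\overline M_1$ is irreducible, Nakayama's lemma shows that $B_s$ surjects onto the first factor.

Let $h\in G_0$. By the Chebotarev density theorem, $h\tau$ is a limit of Frobenius elements at separating primes. So \eqref{eq:star} holds with $F=h\tau$. We have $F^2=h\cdot\tau h\tau^{-1}\cdot\tau^2$. Since $\tau^2=1$ on $M_1$, we obtain
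\[Q(h):=\det\bigl(u(h)+u_0,\ v(h)+v_0\bigr)=0,\qquad u=x'+\tau x,\quad v=\pr_\tau(s+\tau s').\]
Here $u_0$ and $v_0$ do not depend on $h$, and $u$ and $v$ are homomorphisms on $G_0$. Forming $Q(h_1h_2)-Q(h_1)-Q(h_2)+Q(1)$ gives
\begin{equation}\label{eq:polar}
\det(u(h_1),v(h_2))+\det(u(h_2),v(h_1))=0 .
\end{equation}
This identity is $A$-bilinear in the vectors $(x'(h),s(h),x(h),s'(h))$, so it holds on their $A$-span.

Take $\gamma$ as in Lemma \ref{lem:generic}(a), for $Y=W$. Conjugating $h$ by $\gamma$ multiplies the first two coordinates by $\psi(\gamma)^{-1}$ and the last two by $\psi(\gamma)$. The difference of these scalars is a unit, because $\ell$ is odd. So the span contains $B_s\oplus0$, and \eqref{eq:polar} gives
\[\det(m_1,\pr_\tau w_2)+\det(m_2,\pr_\tau w_1)=0\qquad\text{for all }(m_1,w_1),(m_2,w_2)\in B_s .\]
If $m_2=0$ and $w_2\in M_1$, then $\det(m_1,w_2)=0$ for all $m_1\in M_1$. Hence $w_2=0$.
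\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
\emph{Step 1: the class $x$ generates $\Sel(K,M_1(\psi))$.} Let $s\in\Sel(K,M_1(\psi^{-1}))$. By Lemma \ref{lem:kappalocal} and global reciprocity, $s$ satisfies \eqref{eq:star}. By Lemma \ref{lem:cheb}, the module $B_s\subset M_1\oplus M_1$ is the graph of a Galois-equivariant endomorphism of $M_1$. As $\overline M_1$ is absolutely irreducible, this endomorphism is a scalar $a$. Then $s-ax'$ vanishes on $G_0$, so $s=ax'$ by Lemma \ref{lem:generic}(b). Conjugating by $\tau$ gives the claim.

\emph{Step 2: the class $y$ lifts to a Selmer class of $W(\psi^{-1})$.} Corestriction from $K(\ff)$ to $K$ preserves the local conditions. So \eqref{eq:projection} gives $[x,y]_W=[\res x,y_\ff]_W$. The right side is zero by (3), because $\res x$ is the sum of the conjugates of $x_\ff$. The same holds for all multiples of $x$. By Step 1 and Lemma \ref{lem:lift}, the class $y$ has a lift $\tilde y\in\Sel(K,W(\psi^{-1}))$.

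\emph{Step 3: the lift $\tilde y$ satisfies \eqref{eq:star}.} Let $q$ be a separating prime, let $\kappa$ be a corresponding derived class, and put $L=K(\ff q)$. Choose a lift $\tilde y_L$ of $y_{\ff q}$ and classes $\eta_w$ as in Section \ref{ss:pairing}. For $w\mid q$ we may take $\eta_w=\tilde y_{L,w}$, since $M_2(\psi^{-1})$ has no cohomology there.

By \eqref{eq:ES}, $\cores_{L/K}y_{\ff q}=ay$, where $a=\pm\tr(\Fr_q|M_2)$ is a unit. Therefore
\[\cores_{L/K}\tilde y_L=a\tilde y+\beta\qquad\text{for some }\beta\in H^1(K,M_1(\psi^{-1})).\]
Let $\eta_v$ be as in \eqref{eq:projection}. At $v=q$ we have $\eta_q=a\tilde y_q+\beta_q$. For $v\neq q$, both $(\cores\tilde y_L)_v-\eta_v$ and $\tilde y_v$ lie in $H^1_f$. By \eqref{eq:local}, so does $\eta_v-\beta_v$, which is then orthogonal to $\kappa_v$ by Lemma \ref{lem:kappalocal}. Hence
\[[\res\kappa,y_{\ff q}]_W=\inv_q(\kappa_q\cup a\tilde y_q)+\sum_v\inv_v(\kappa_v\cup\beta_v)=\inv_q(\kappa_q\cup a\tilde y_q).\]
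The left side is zero by Proposition \ref{prop:kappa}(i) and (3). The same holds for all multiples of $\kappa$. This proves \eqref{eq:star} for $\tilde y$.

\emph{Step 4: the splitting.} By Lemma \ref{lem:cheb}, the natural map $B_{\tilde y}\to M_1\oplus M_2$ is injective. Its image surjects onto $\overline M_1$. It also surjects onto $\overline M_2$, because the reduction of $y$ is non-zero on $G_0$. These two simple modules are not isomorphic, by (1). So the image surjects onto their direct sum, and the map is an isomorphism by Nakayama's lemma. The composite
\[M_2\hookrightarrow M_1\oplus M_2\cong B_{\tilde y}\longrightarrow W\]
is a $G_\Q$-equivariant section of $W\to M_2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm:main}: generation by Heegner symbols}\label{ss:proof1}
Put $M_i=\overline\bT_i$ and $A=R/\m$. By Hida's control theorem \cite{Hi}, the reduction of the big Galois representation is a quotient of the ordinary Tate module at level $\Gamma_0(N)\cap\Gamma_1(p)$, where $N$ is the tame level. So $M_1$ and $M_2$ are modular modules with $e=1$, and $\theta$ is the reduction of the critical character.

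Howard's class is the limit over $s$ of $U_p^{-s}$ times the corestricted Kummer class of a point $h_{m,s}$ \cite[Definition 2.2.3]{Ho}. Its reduction can be computed at $s=1$. Hence the reductions of $\mathbf x_m$ and $\mathbf y_m$ are unit multiples of $x_m$ and $y_m$.

Howard's classes are unramified outside $S$ by construction, and above $p$ they come from $\bT_i^+$ \cite[Proposition 2.4.5]{Ho}. For generic $\psi$ there is no condition to check at the other places above $S\cup\{\ell\}$. So the Heegner symbols are defined.

Discard the finitely many $\psi$ that are not generic. Discard also the finitely many that Proposition \ref{prop:nonzero} excludes for $M_1(\psi)$ or $M_2(\psi^{-1})$. Fix one of the remaining characters and replace $R$ by $R_\psi$. The formation of $\sX_\ssum$ commutes with this finite free base change.

Suppose that the Heegner symbols generate a proper submodule of $\sX_\ssum$. By Nakayama's lemma, some non-zero class $c\in\Sel_\ssum[\m]$ vanishes on that submodule. The modules $D$ and $D'$ are cofree. We have $H^0(G_S,D)=0$ by \textsc{(Irr)} and \textsc{(Sep)}, and $H^0(\Q_p,D')=0$ by \textsc{($p$-Dist)}. It follows that
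\[H^1(G_S,D)[\m]=H^1(G_S,D[\m]),\qquad H^1(\Q_p,D')[\m]=H^1(\Q_p,D'[\m]).\]
So we may take $\fa=\m$ in Section \ref{ss:symbols}. Then $W_c$ is a non-split extension of $M_2$ by $M_1$ of type \textsc{(Ord)}. By the choice of $c$, we have $[\alpha x_m,y_m]_{W_c}=0$ for all admissible $m$ and all $\alpha\in A[\Gal(K(m)/K)]$. Condition (1) of Theorem \ref{thm:detect} is \textsc{(Sep)}. That theorem shows that $W_c$ splits, which is a contradiction.\qed

\subsection{Proof of Corollary \ref{cor:HP}: the Selmer groups of the main conjectures}
We use the Euler characteristic formulas of \cite[\S4]{Gr}. The $(-1)$-eigenspace of complex conjugation on $D$ has corank two, so $H^1(G_S,D)$ has corank at least two. The character of $G_{\Q_p}$ on $D'$ varies with the weights, so it is neither trivial nor cyclotomic. Hence $H^1(\Q_p,D')$ has corank one. Thus $\sX_\ssum$ has rank at least one, and (i) follows from Theorem \ref{thm:main}.

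In the situation of (ii), $\Sel_\hF$ is the strict non-primitive two-variable Selmer group of \cite{HP}. It is shown in \cite[\S5.3]{HP} that the strict and the usual Selmer groups agree. It is also shown there that $\sX_\hF$ is the quotient of the three-variable dual Selmer group by a proper principal ideal. So (ii) follows from Nakayama's lemma. The divisibility theorem of \cite[\S1.6]{HP} gives $(\sX_\hF)_{\mathfrak p}\neq0$, which proves (iii).\qed

\subsection{Proof of Theorem \ref{thm:cycles}: locally trivial classes}
As $E_i[p]$ is irreducible, $E_i$ is related to the optimal curve in its isogeny class by an isogeny of degree prime to $p$. So we can choose modular parametrizations that are surjective on $p$-adic Tate modules. They make $E_i[p^n]$ into modular modules with $e=0$, and $\delta$ becomes the usual Kummer map. By Proposition \ref{prop:nonzero}, we can choose $\psi$ satisfying condition (2) of Theorem \ref{thm:detect}. The classes $x_m$ and $y_m$ satisfy the local conditions of type \textsc{(Kum)}.

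Let $\mathcal Z$ be the $\Z_p$-span of the classes $\{P,Q\}_{K[m]}$ in the statement. Suppose that a locally trivial class $\xi$ does not lie in $\mathcal Z$. The group $H^2(\cU,T)$ is finitely generated over $\Z_p$. So for some $n$ there is a homomorphism $\lambda:H^2(\cU,T)\to\Z/p^n$ that kills $\mathcal Z$ but not $\xi$. Extend $\lambda$ along the injection $H^2(\cU,T)/p^n\hookrightarrow H^2(\cU,T/p^n)$. By Artin--Verdier duality \cite[II.3]{Mi}, it is given by pairing with a class
\[c\in H^1_c\bigl(\cU,\Hom(E_2[p^n],E_1[p^n])\bigr).\]
This class gives an extension of $E_2[p^n]$ by $E_1[p^n]$, with a splitting over $\Q_v$ for each $v\in S$. Extend scalars to $A=\Z_p[\psi]/p^n$. We obtain an extension $W$ of $M_2$ by $M_1$ of type \textsc{(Kum)}.

We compare $\lambda$ with the pairing \eqref{eq:pairing}. Let $L'=K[m]$, and let $x_0\in H^1(\cU_{L'},M_1)$ and $y_0\in H^1(\cU_{L'},M_2)$. By the projection formula, $\lambda(\mathrm{Tr}(x_0\cup y_0))$ is, up to sign, the duality pairing of $x_0$ with $c\cup y_0\in H^2_c(\cU_{L'},M_1)$. The latter class is represented by the $2$-cocycle $c\cup y_0$ together with local trivializations. Above $S$ these come from the splittings, and elsewhere they are unramified.

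Suppose that $y_0$ has a lift $\tilde y_0=(\eta,y_0)$ in $H^1(L',W)$. Adding the coboundary of $\eta$ removes the global cocycle and leaves a class $\eta_w\in H^1(L'_w,M_1)$ at each place. Above $S$, the class $\eta_w$ is the $M_1$-component of $\tilde y_{0,w}$. Elsewhere, $\tilde y_{0,w}-\eta_w$ is unramified. Therefore
\begin{equation}\label{eq:compare}
\lambda(\mathrm{Tr}(x_0\cup y_0))=\pm\sum_w\inv_w(x_{0,w}\cup\eta_w).
\end{equation}

Take for $x_0$ and $y_0$ the restrictions to $L'$ of $\alpha x_m$ and $y_m$. Take for $\tilde y_0$ the restriction of a lift of $y_m$. The classes $x_0$ and $y_0$ are $A$-linear combinations of Kummer classes of conjugates of Heegner points. So the left side of \eqref{eq:compare} is zero. On the right side, $\tilde y_0$ vanishes at the places above $S\cup\{\ell\}$ not dividing $p$, by Lemma \ref{lem:generic}(a). At all other places, the $\eta_w$ can be taken to be the restrictions of those in \eqref{eq:pairing}. Hence $[L':K(m)]\cdot[\alpha x_m,y_m]_W=0$. The degree is prime to $p$, so condition (3) of Theorem \ref{thm:detect} holds.

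That theorem shows that $W$ splits. As $A$ is free over $\Z/p^n$, the image of $c$ in $H^1(\cU,\Hom(E_2[p^n],E_1[p^n]))$ is zero. So $c$ comes from the local cohomology groups of degree zero at $S\cup\{\infty\}$, and $\lambda$ factors through localization at these places. This gives $\lambda(\xi)=0$, which is a contradiction.\qed

\subsection{Proof of Corollary \ref{cor:Tate}: algebraicity}
The zero sections of the two elliptic curves split their cohomology over $\cU$ integrally. Since $p$ is odd, $\cU$ has $p$-cohomological dimension two for local systems. We obtain a decomposition
\[H^4(\mathcal Y,\Z_p(2))=H^0(\cU,\Z_p)\oplus H^1(\cU,T_pE_1)\oplus H^1(\cU,T_pE_2)\oplus H^2(\cU,\Z_p(1))^{\oplus2}\oplus H^2(\cU,T),\]
compatible with localization. The component of $\xi$ in $H^0$ is zero. So are its components in $H^2(\cU,\Z_p(1))$, because $\mathrm{Pic}(\cU)=0$ and the Brauer group satisfies the Hasse principle.

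The component in $H^1(\cU,T_pE_i)$ is a Selmer class. If $\xi$ is torsion, this component is zero, since $E_i(\Q)[p]=0$. If the $p$-primary Tate--Shafarevich group is finite, it comes from $E_i(\Q)\otimes\Z_p$ and is therefore algebraic.

It remains to treat the component in $H^2(\cU,T)$. A point $P\in E_i(L)$ defines a line bundle $\mathcal L_P$ of degree zero over $\cU_L$, trivialized along the zero section. Its Chern class is the Kummer class of $P$. So $\{P,Q\}_L$ is, up to sign, the class of the push-forward of $c_1(\mathcal L_P)\cdot c_1(\mathcal L_Q)$ to $\mathcal Y$. Theorem \ref{thm:cycles} completes the proof.\qed

\appendix

\section{Non-vanishing of Heegner classes modulo $p$}\label{app}

We prove Proposition \ref{prop:nonzero} by the method of Cornut and Vatsal. We may assume that $A=k$. Let $N'\geq3$ be a multiple of $Np$. Choose a prime $r\nmid\ell N'$, outside $S$, whose Frobenius in the field cut out by $K$, $M$ and $\mu_{N'}$ is a complex conjugation. Fix a place of $\overline\Q$ above $r$, and write $\red$ for reduction at that place. We use two published theorems.

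\begin{theorem}[Ihara \cite{Ih}]\label{thm:ihara}
A finite \'etale cover of the geometrically connected modular curve $X(N')$ over $\FF_{r^2}$ is trivial if all supersingular points split completely in it.
\end{theorem}

The points with complex multiplication by $K$ in the tower of modular curves are the classes $[g]\in K^\times\backslash\GL_2(\mathbb A_f)$. We view $g$ as a basis of $K\otimes\mathbb A_f$. The group $G_K$ acts through the reciprocity map, by left translation by ideles of $K$. An element of $\Gal(K^{\mathrm{ab}}/K)$ is called \emph{$\ell$-rational} if it comes from an idele whose component at $\ell$ lies in $\Q_\ell^\times$.

\begin{theorem}[{Cornut--Vatsal \cite[Corollary 2.10 and Theorem 3.5]{CV}}]\label{thm:CV}
Let $X'$ be a modular curve of level prime to $r$. Let $\mathfrak R\subset\Gal(K^{\mathrm{ab}}/K)$ be a finite set whose elements are distinct modulo $\ell$-rational elements. Consider the points $P=[g]$ of $X'$ with $g$ fixed away from $\ell$. All but finitely many of them have the following property. Let $\gamma_0\in G_K$, and for each $\sigma\in\mathfrak R$ let $s_\sigma$ be a supersingular point on the geometric component of $\sigma\gamma_0P$. Then there is $\gamma\in G_K$ with $\red(\sigma\gamma P)=s_\sigma$ for all $\sigma\in\mathfrak R$.
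\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
\emph{Step 1: a function on supersingular points.} The supersingular points of $X$ in characteristic $r$ are defined over $\FF_{r^2}$, since $r\equiv-1\pmod{N'}$. For such a point $s$, put $\Phi(s)=\delta(s)\in H^1(\FF_{r^2},M)=M$.

We claim that $\Phi$ is not constant. Fix a supersingular point $s_0$. Pull back $p:J\to J$ along $s\mapsto s-s_0$, and push out by $\pi$. This gives an $M$-torsor over $X_{\FF_{r^2}}$, with Frobenius $\Phi(s)-\Phi(s_0)$ at $s$. If $\Phi$ were constant, the torsor would become trivial on $X(N')$ by Theorem \ref{thm:ihara}. Then $\pi$ would factor through the cokernel of $H_1(X(N'),\FF_p)\to H_1(X,\FF_p)$. This cokernel is a quotient of the covering group, so $G_{\Q(\mu_{N'})}$ acts trivially on it. That contradicts the absolute irreducibility of $M$.

Let $\mathsf B$ be the quaternion algebra ramified at $r$ and $\infty$. The supersingular points of the tower of level prime to $r$ form the set $\mathsf B^\times\backslash(\mathsf B\otimes\mathbb A_f)^\times/\OO_{\mathsf B,r}^\times$. The geometric components are the fibres of the reduced norm. The map $\red$ commutes with right translation by $\GL_2(\Q_v)$ for $v\neq r$.

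Let $\mathcal A$ be the space of locally constant $M\otimes\bar k$-valued functions on this set, modulo those that factor through the reduced norm. We have shown that $\Phi\neq0$ in $\mathcal A$. Moreover,
\begin{equation}\label{eq:noinv}
\mathcal A^{\SL_2(\Q_v)}=0\qquad(v\neq r).
\end{equation}
Indeed, if the class of a function $\phi$ is invariant, then $g\mapsto g\phi-\phi$ is a homomorphism on the perfect group $\SL_2(\Q_v)$. So $\phi$ is invariant, and it factors through the reduced norm by strong approximation.

\emph{Step 2: reduction to a sum of bounded length.} Let $\ff=\ell^a$ with $a$ large. Put $G_a=\Gal(K[p^e\ell^a]/K)$ and $\xi=\psi\theta^{-1}$. Suppose that $x=0$. The class $\xi(\sigma)\delta(\sigma P_\ff)$ depends only on the image of $\sigma$ in $G_a$; for $e=1$ this is \cite[Corollary 2.2.2]{Ho}. Restricting $x$ to $H_\ff$ and localizing above $r$ therefore gives
\[\sum_{\sigma\in G_a}\xi(\sigma)\Phi(\red(\sigma\gamma P_\ff))=0\qquad\text{for all }\gamma\in G_K.\]

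Let $k_0=k(\mu_\ell)$, and let $\ell^s$ be the number of $\ell$-power roots of unity in $k_0$. An $\ell$-power root of unity outside $k_0$ has trace zero to $k_0$, and $[k_0(\psi):k_0]$ is prime to $p$. Taking the trace to $k_0$, we may restrict the sum to those $\sigma$ with $\psi(\sigma)\in k_0$. For large $a$, these form the group $\Delta\times C$. Here $\Delta$ is the torsion subgroup of $\varprojlim G_a$, and
\[C=\{1+b\ell^{a-s}\sqrt{d_K}\ :\ b\in\Z/\ell^s\}\]
consists of ideles supported at $\ell$, with $d_K$ the discriminant of $K$.

The $\ell$-rational elements of $\varprojlim G_a$ form the group $\bigoplus_{v\neq\ell}K_v^\times/\Q_v^\times(\OO_{p^e}\otimes\Z_v)^\times$. Its torsion subgroup $\Delta_0\subset\Delta$ has a factor of order two for each $v\mid d_K$, and a factor $\FF_p^\times$ at $p$ if $e=1$. Let $\mathfrak R\subset\Gal(K^{\mathrm{ab}}/K)$ lift a set of representatives of $\Delta/\Delta_0$.

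Up to a diamond operator, which only scales $\Phi$, we have $P_\ff=[g]$ with $g$ independent of $a$ away from $\ell$. At $\ell$, we take for $g$ the basis $(1,\ell^a\sqrt{d_K})$. Left translation by $t\in K_v^\times$ acts on all conjugates of $[g]$ as right translation by $g_v^{-1}tg_v$. So our relation becomes
\begin{equation}\label{eq:short}
\sum_{\sigma\in\mathfrak R}\xi(\sigma)\Phi'(\red(\sigma\gamma[g]))=0\quad\text{for all }\gamma\in G_K,\qquad\Phi'=\prod_{v\mid p^e\ell d_K}\Lambda_v\cdot\Phi .
\end{equation}
Here $\Lambda_v=\sum_t\xi(t)g_v^{-1}tg_v$, and $t$ runs over representatives of the factor of $\Delta_0\times C$ at $v$.

\emph{Step 3: the function $\Phi'$ is non-zero in $\mathcal A$.} We apply the operators in turn. Each preserves invariance at the other primes.

Suppose first that $v=p$ and $e=1$. Use the basis of idempotents of $K\otimes\Q_p$. Then $g_p=uw$, with $u=\smat1101$ and $w=\smat p001$. The elements $t$ are the matrices $\smat j001$ for $1\leq j<p$, and $tuw=u^jwt$. As $t$ acts on $\Phi$ by a scalar, we get
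\[g_p\Lambda_p\Phi=\sum_{j=1}^{p-1}c_ju^jw\Phi\qquad\text{with all }c_j\neq0.\]
The vector $w\Phi$ is fixed by $u^p$. The sum $\sum_{j=0}^{p-1}u^jw\Phi$ is a central translate of $U_p\Phi$, so it is non-zero. Every non-zero ideal of $\bar k[\Z/p]$ contains the norm element. Hence $w\Phi$ has zero annihilator in this ring, and $\Lambda_p\Phi\neq0$.

Next let $v\mid d_K$, and let $\phi\neq0$ be fixed by $\GL_2(\Z_v)$. We have $\Lambda_v=1+cw$, where $c\neq0$ and $\det w$ has valuation one. If $\Lambda_v\phi=0$, then $\phi$ is also fixed by $w\GL_2(\Z_v)w^{-1}$. It is then fixed by $\SL_2(\Q_v)$, contrary to \eqref{eq:noinv}.

Finally let $v=\ell$, and let $\phi\neq0$ be fixed by $\GL_2(\Z_\ell)$. In our basis, $1+b\ell^{a-s}\sqrt{d_K}$ lies in $u_b\GL_2(\Z_\ell)$, where $u_b=\smat10{b\ell^{-s}}1$. So $\Lambda_\ell\phi=\sum_b\zeta^bu_b\phi$ for a primitive $\ell^s$-th root of unity $\zeta$. If this sum is zero, then translating by diagonal matrices shows that it is zero for every primitive $\zeta$. It follows that $\phi$ is fixed by $u_{\ell^{s-1}}$, and hence by $\SL_2(\Q_\ell)$. This again contradicts \eqref{eq:noinv}.

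\emph{Step 4: conclusion.} The function $\Phi'$ depends on $\psi$ only through $\zeta$, so only finitely many functions $\Phi'$ occur. They are all defined on one modular curve $X'$, whose level is of Iwahori type at the primes dividing $d_K$. Since $K$ ramifies at those primes, $G_K$ acts transitively on the geometric components of $X'$.

For $a$ large, Theorem \ref{thm:CV} allows us to vary one term of \eqref{eq:short} over all supersingular points of any given component, while the other terms stay fixed. So $\Phi'$ is constant on each component. This contradicts Step 3. Hence $x\neq0$ whenever $a$ is large.
\end{proof}

\end{document}
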